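\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\title{Monochromatic cycle partitions of graphs with given independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the edges of a graph with independence number $\alpha$ are colored with $r$ colors, then its vertices can be partitioned into $O(r^2\alpha)$ monochromatic cycles. For every fixed $r$ this is best possible up to a constant factor, and it establishes the linear growth in $\alpha$ predicted by S\'ark\"ozy. The previous bound was of order $\alpha^2\log\alpha$, even for two colors. The result follows from a criterion which only assumes that ``large'' sets span many edges. Under this weaker assumption we determine the required number of cycles up to an absolute constant factor.
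\end{abstract}

\section{Introduction}\label{sec::intro}

A \emph{cycle partition} of a graph is a family of vertex disjoint cycles which covers all of its vertices. As is customary in this area, single vertices and single edges count as cycles. A classical theorem of P\'osa~\cite{Posa63} states that every graph $G$ has a cycle partition with at most $\alpha(G)$ members, where $\alpha(G)$ is the independence number of $G$. This paper deals with the colored version of his theorem. Let $f(r,\alpha)$ be the least integer such that every graph with independence number at most $\alpha$, whose edges are colored with $r$ colors, can be partitioned into at most $f(r,\alpha)$ monochromatic cycles. Thus $f(1,\alpha)=\alpha$.

The case $\alpha=1$, that of complete graphs, has a long history (see~\cite{Gyarfas} for a survey). Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} proved that $f(r,1)=O(r^2\log r)$, observed that $f(r,1)\ge r$, and conjectured that equality holds. This is true for $r=2$, by a theorem of Bessy and Thomass\'e~\cite{BT}, and false for every $r\ge3$, as shown by Pokrovskiy~\cite{Pok}. Recently Li and Wang~\cite{LW} proved that $f(r,1)\ge(1-o(1))r\log\log r$. For complete graphs which are large in terms of $r$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} showed that $100r\log r$ cycles suffice.

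The general problem was introduced by S\'ark\"ozy~\cite{Sar}, who proved that
$$
f(r,\alpha)\le 25(r\alpha)^2\log(r\alpha)
$$
and conjectured that $f(r,\alpha)=r\alpha$. The examples above refute the exact formula for $r\ge3$, but they leave open its prediction that $f(r,\alpha)$ grows linearly with $\alpha$. Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBGGS} proved that, for two colors and fixed $\alpha$, one can cover all but $o(n)$ of the $n$ vertices by $2\alpha$ disjoint monochromatic cycles. For partitions, however, we know of no improvement on S\'ark\"ozy's bound as a function of $\alpha$, even when $r=2$.

Our main result shows that the growth is indeed linear.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $f(r,\alpha)\le Cr^2\alpha$ for all positive integers $r$ and $\alpha$.
\end{theorem}

A disjoint union of $\alpha$ suitably colored cliques shows that $f(r,\alpha)\ge \alpha f(r,1)\ge r\alpha$. Hence $f(r,\alpha)=\Theta(\alpha)$ for every fixed $r$. We do not determine the dependence on $r$, and the conjecture that $f(2,\alpha)=2\alpha$ remains open.

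A related result is due to Hefetz, Krivelevich and Szab\'o~\cite{HKS}. They used rotations to show that a graph is Hamiltonian if its small sets expand and its large sets are joined by edges. We too work with a general criterion. Write $e(U)$ for the number of edges of $G=(V,E)$ inside a set $U$, and for real numbers $1\le a\le b$ consider the following property.

\begin{description}
\item[P$(a,b)$] Every $U\subseteq V$ with $|U|\ge b$ satisfies $e(U)\ge |U|^2/a$.
\end{description}

This property speaks about large sets only, and no expansion is assumed. The sets that do expand will be handled by rotations, and P$(a,b)$ will limit the total size of those that do not. We can also allow more general colorings. An edge coloring is \emph{$r$-local} if at most $r$ colors appear at each vertex; such colorings were brought into this subject by Conlon and Stein~\cite{CS}.

\begin{theorem}\label{crit}
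There is an absolute constant $C$ such that, in every $r$-local coloring of a graph satisfying P$(a,b)$, some family of at most $Cr^2a$ disjoint monochromatic cycles leaves fewer than $b$ vertices uncovered.
\end{theorem}

Repeatedly removing a longest monochromatic cycle gives the bound $O(ra\log(|V|/b))$, so the content of Theorem~\ref{crit} is that the number of vertices plays no role. Its dependence on both $r$ and $a$ is optimal.

\begin{theorem}\label{sharp}
There is an absolute constant $\gamma>0$ with the following property. For all sufficiently large $r$ and $a$ there are $b\ge a$ and an $r$-colored graph satisfying P$(a,b)$, in which every family of at most $\gamma r^2a$ monochromatic cycles leaves at least $b$ vertices uncovered.
\end{theorem}

\textbf{Remark.} Consequently, the factor $r^2$ in Theorem~\ref{main} cannot be lowered by improving Theorem~\ref{crit}.

\medskip

It was also shown in~\cite{BBGGS} that if the complement of a $2$-colored graph does not contain a fixed bipartite graph $F$, then two disjoint monochromatic paths cover all but a bounded number of vertices. Our criterion yields a statement of this kind for every $F$ and any number of colors.

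\begin{theorem}\label{Ffree}
For every graph $F$ with at least one edge there is a constant $b(F)$ such that the following holds. If the complement of an $r$-colored graph contains no copy of $F$, then all but at most $b(F)$ of its vertices can be covered by $O(r^2\chi(F))$ disjoint monochromatic cycles.
\end{theorem}

All graphs are finite, and logarithms are natural. The constants implicit in the $O$ notation are absolute; we have not tried to make them small. Section~\ref{sec::main} contains the proof of Theorem~\ref{crit}. In Section~\ref{sec::cor} we deduce Theorems~\ref{main} and~\ref{Ffree} and prove Theorem~\ref{sharp}.

\section{Proof of the criterion}\label{sec::main}

We first indicate where the ingredients come from. The rotation technique is due to P\'osa~\cite{Posa76}. We use it as in~\cite{HKS}, where expansion forces the set of endpoints to grow; obtaining expansion by setting aside a set which fails to expand also has a parallel in~\cite{HKS}. Rotations in a family of paths, rather than in a single path, appear in~\cite{DMMPS} and~\cite{CDGHMM}. Working along a shrinking sequence of random sets is an idea from iterative absorption (see e.g.~\cite{BGKLMO}), and our final greedy step is that of~\cite{EGP}.

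The usual approach to monochromatic cycle partitions, going back to~\cite{EGP}, reserves an absorbing structure built from triangles or from dense pairs. Our graph may have large girth, and we proceed differently. We keep a reservoir of uncovered vertices and shrink it by a constant factor in each round. The number of rounds is unbounded, so two things must not accumulate. The first is the vertices we fail to cover. They are returned to the reservoir, and a potential function shows that it nevertheless shrinks at the right rate. The second is the cycles themselves, which we keep merging through the reservoir.

The first two subsections contain the tools. The third describes one round and deduces Theorem~\ref{crit}, and the last three carry out the round.

\subsection{Covering an expanding set by few paths}

\begin{lemma}\label{rot}
Let $H$ be a bipartite graph with parts $A$ and $Q$, and let $s>0$. Assume that for every nonempty $X\subseteq A$ and every $Y\subseteq Q$ with $|Y|\le2|X|$, some vertex of $X$ has at least $s$ neighbors outside $Y$. Then $A$ can be covered by at most $|Q|/s$ disjoint paths whose endpoints are in $A$.
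\end{lemma}

\proofstart A \emph{cover} is a family of disjoint directed paths, possibly single vertices, which covers $A$ and has all its endpoints in $A$. The last vertex of a path is its \emph{head}. Take a cover with the minimum number of paths, and let $Q_0$ be the set of vertices of $Q$ it uses. Call $u\in A$ \emph{rich} if it has at least $s$ neighbors in $Q\setminus Q_0$. Among the minimum covers which use exactly $Q_0$, let $\mathcal F$ have as many rich heads as possible.

Two heads of $\mathcal F$ have no common neighbor in $Q\setminus Q_0$, as otherwise their paths could be joined. So there are at most $|Q|/s$ rich heads, and it suffices to prove that every head is rich. Suppose that the head $u_0$ is not.

Consider a cover which uses exactly $Q_0$, a path $P$ of it with head $u$, and a neighbor $y\in Q_0$ of $u$. Let $y^-$ and $y^+$ be the predecessor and the successor of $y$ on its path. The \emph{rotation} with pivot $y$ is defined as follows. If $y$ is not on $P$, replace the edge $y^-y$ by $uy$; then $y^-$ becomes a head instead of $u$. If $y$ is on $P$, replace $yy^+$ by $yu$ and reverse the segment from $y^+$ to $u$; then $y^+$ becomes a head instead of $u$ (nothing changes if $y^+=u$). In both cases the number of paths, the set $Q_0$ and the other heads are preserved, and the broken edge is incident with the new head.

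Starting from $\mathcal F$ and $u_0$, perform any sequence of rotations, each at the head created by the preceding one. Let $X$ consist of $u_0$ and all heads created in this way. By the choice of $\mathcal F$, no vertex of $X$ is rich. Let $Y$ be the set of neighbors of $X$ in $Q_0$.

Take $y\in Y$, a neighbor $u\in X$ of $y$, and a sequence of rotations leading to $u$. If the sequence breaks an edge of $\mathcal F$ at $y$, then the other end of that edge is in $X$. Otherwise $y$ still has its two original neighbors in the cover, and the rotation with pivot $y$ shows that one of them is in $X$. Thus every vertex of $Y$ is joined to $X$ by an edge of $\mathcal F$, and so $|Y|\le2|X|$. By assumption some vertex of $X$ has at least $s$ neighbors outside $Y$. These neighbors lie outside $Q_0$, so this vertex is rich, a contradiction. \proofend

\subsection{Finding a ring}

Consider an indexed family of pairs of sets. A \emph{ring} of length $t$ consists of distinct members $\pi_1,\ldots,\pi_t$ of the family and distinct elements $z_1,\ldots,z_t$ such that, for every $j$, one set of $\pi_j$ contains $z_{j-1}$ and the other contains $z_j$. Here $z_0=z_t$.

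We will use Kotzig's theorem~\cite{Kotzig}: if a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge.

\begin{lemma}\label{ring}
Let $Z$ be a finite set and let $s\ge2$. Every family of more than $3|Z|/s$ pairs of subsets of $Z$, in which all sets have size at least $s$, contains a ring of length at least $2$.
\end{lemma}

\proofstart We first show that if $M$ is the only perfect matching of a graph $\Gamma$, and $|M|=k\ge1$, then $\Gamma-M$ has an independent set of size $k+1$. Let $pq\in M$ be a bridge. Split the vertices into sets $V_p\ni p$ and $V_q\ni q$ with no other edge between them. Then $V_p\setminus\{p\}$ is a union of $k_p$ edges of $M$, for some $k_p\ge 0$. The set $V_p$ contains an independent set of $\Gamma-M$ of size $k_p+1$: take $\{p\}$ if $k_p=0$, and use induction otherwise. The same applies to $V_q$, and $(k_p+1)+(k_q+1)=k+1$.

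Now let $k>3|Z|/s$ pairs be given. Shrink the two sets of each pair to disjoint sets of size at least $s/3$. Let $\Gamma$ have one vertex for each of the $2k$ sets, let $M$ be the matching formed by the pairs, and in addition join any two sets that intersect. An independent set of $\Gamma-M$ consists of disjoint subsets of $Z$, so its size is less than $k$. Hence $\Gamma$ has a second perfect matching, and thus an $M$-alternating cycle.

This cycle gives $\pi_1,\ldots,\pi_t$ and $z_1,\ldots,z_t$ as in the definition of a ring, except that the $z_j$ might not be distinct. Choose such sequences with $t\ge1$ minimal. Then $t\ge2$, since the sets of a pair are disjoint. If $z_i=z_j$ for some $1\le i<j\le t$, then $\pi_{i+1},\ldots,\pi_j$ contradicts minimality. \proofend

\subsection{Setting up the iteration}

For the rest of this section, fix a graph $G=(V,E)$ satisfying P$(a,b)$ and an $r$-local coloring of it. For $Z\subseteq V$ and a color $c$, let $Z^{(c)}$ be the set of vertices of $Z$ which are incident with an edge of color $c$. Then
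\begin{equation}\label{local}
\sum_c|Z^{(c)}|\le r|Z|.
\end{equation}
Recall that a graph with $N$ vertices and at least $xN>0$ edges has a subgraph of minimum degree at least $x$. It therefore contains a path, and also a cycle (possibly an edge), with more than $x$ vertices.

Put $B=2^{12}$ and $\lambda=8B^2$, and let $m_0\ge 32$ be a large absolute constant. A round is governed by a power of two $m$, with which we associate
$$
d=m^{12},\qquad D=rd,\qquad \ell=\frac d2-\frac{3d}{m}.
$$
We call $m$ \emph{admissible} if $m\ge\max\{r,m_0\}$ and $aD\ge b$. For $R\subseteq V$ define
$$
\psi_m(R)=\max_{I\subseteq R}\left(|I|-\frac{e(I)}{\lambda D}\right).
$$
If $m$ is admissible, then by P$(a,b)$ the bracket is negative whenever $|I|>\lambda aD$. Hence
\begin{equation}\label{psi}
0\le\psi_m(R)\le\lambda aD.
\end{equation}

An \emph{$m$-window} of a path or a cycle is a subpath with $2m-1$ vertices. Its $m$ vertices in odd positions are its \emph{terminals}. An \emph{$m$-configuration} is a partition of $V$ into a set $R$ (the reservoir), a set $S$, and monochromatic cycles, each labeled \emph{active} or \emph{finished}, such that the following hold.

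\begin{description}
\item[C1] $|R|-2\psi_m(R)\le aD/\sqrt m$.
\item[C2] Every $U\subseteq S$ satisfies $e(U)\le 2BD|U|$.
\item[C3] There are at most $9r|R|/d$ active cycles, and each has two specified disjoint $m$-windows. Each terminal of these windows has a \emph{list} of $\ell$ vertices of $R$, joined to it in the color of its cycle. No vertex lies in more than $m^4$ lists.
\end{description}

For admissible $m$, condition C1 and (\ref{psi}) give $|R|\le(2\lambda+1)aD$, while C2 and P$(a,b)$ give $|S|\le2BaD$. Thus
\begin{equation}\label{sizes}
|R|+|S|=O(aD),\quad\mbox{and there are $O(r^2a)$ active cycles.}
\end{equation}

\begin{lemma}\label{round}
Let $m/2$ be admissible. If there is an $m$-configuration with $g$ finished cycles, then there is an $(m/2)$-configuration with at most $g+O(r^2a/m)$ finished cycles.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{crit}, assuming Lemma~\ref{round}}\quad For an admissible $m\ge|V|$, taking $R=V$ gives an $m$-configuration with no cycles. Apply Lemma~\ref{round} until $m$ is the smallest admissible value. As $m$ runs through powers of two, the total number of finished cycles is $O(r^2a)$. By (\ref{sizes}) the same bound holds for the active cycles. The minimality of $m$ means that $m<2\max\{r,m_0\}$ or $aD<Bb$. Since $a\le b$, in both cases $O(r^{13}b)$ vertices are uncovered.

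Suppose that the set $U$ of uncovered vertices has size at least $b$. By P$(a,b)$ and (\ref{local}), some color $c$ has at least $|U^{(c)}|\cdot|U|/(ra)>0$ edges inside $U$. So $U$ contains a monochromatic cycle with at least $|U|/(ra)$ vertices. After removing $O(ra\log(2r))$ such cycles, fewer than $b$ vertices are left. \proofend

It remains to prove Lemma~\ref{round}. Fix an $m$-configuration as in the lemma. The parameters associated with $m/2$ are
$$
d'=\frac dB,\qquad D'=\frac DB,\qquad \ell'=\frac{d'}2-\frac{6d'}m.
$$
We will use $r\le m$ without comment, and from now on the implicit constants do not depend on $m_0$. A number of vertices is \emph{negligible} if it is $O(aD/m)=O(ram^{11})$. On several occasions we will \emph{release} a negligible number of vertices. All released vertices are added to the new reservoir at the end of the round.

\subsection{Choosing the next reservoir}

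A \emph{star} of color $c$ at a vertex $u$ is a set of $d$ vertices of $R$, called its \emph{leaves}, all joined to $u$ in color $c$. We will select some stars, and afterwards the word will refer to the selected ones only.

First select a maximal family of stars at vertices of $R$, with at most one star of each color at each vertex, such that no vertex is a leaf of more than $mD$ of them. Let $R_0$ be the set of vertices which are leaves of exactly $mD$ of these stars. Since there are at most $r|R|$ stars, $|R_0|\le|R|/m$, which is negligible. By maximality,
\begin{equation}\label{nostar}
\begin{array}{c}
\mbox{a vertex of $R$ with no star of color $c$ is joined in color $c$}\\
\mbox{to fewer than $d$ vertices of $R\setminus R_0$.}
\end{array}
\end{equation}

Next we set aside the part of $S$ which does not expand into $R$, and select stars for the rest.

\begin{claim}\label{aside}
There are sets $S^*\subseteq S$ and $N^*\subseteq R$, and one star at each vertex of $S\setminus S^*$, such that:
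\begin{itemize}
\item[$(a)$] $|N^*|\le32|S^*|+32|R|/d$;
\item[$(b)$] every vertex of $S^*$ has fewer than $D$ neighbors in $R\setminus N^*$;
\item[$(c)$] no vertex is a leaf of more than $d/16$ of these stars.
\end{itemize}
\end{claim}

\proofstart Among any $D$ edges at a vertex, some $d$ have the same color. Choose one star at each vertex of $S$ which has at least $D$ neighbors in $R$, and let $h(y)$ be the number of these stars with leaf $y$. Make the choice so as to minimize $\sum_{y\in R}(d+1)^{h(y)}$.

Pick an integer $t$ with $d/32<t\le d/16$ such that at most $32|R|/d$ vertices have $h(y)=t$, and put $N^*=\{y\in R:h(y)\ge t\}$. Let $S^*$ consist of the vertices of $S$ which have no star, or whose star has a leaf $y$ with $h(y)>t$. Then $(c)$ holds. A vertex with $h(y)>t$ is a leaf only of stars at $S^*$, so there are at most $d|S^*|/t\le32|S^*|$ such vertices. This proves $(a)$.

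Suppose that $(b)$ fails for $u\in S^*$. Then $u$ has a star, which we can replace by a star avoiding $N^*$. Removing the old star lowers the sum by at least $d(d+1)^t$. Adding the new one raises it by at most $d^2(d+1)^{t-1}$. This contradicts minimality. \proofend

We discard the stars at $S^*$. Let $h_c(y)$ be the number of stars of color $c$ at vertices of $S\setminus S^*$ which have $y$ as a leaf. We now choose disjoint random subsets $R'$ and $Q_c$ of $R$, where $c$ ranges over the colors. Independently for each $y\in R$, put $y$ into $R'$ with probability $1/B$ and, for each color $c$ appearing at $y$, into $Q_c$ with probability
$$
p_c(y)=\frac{4h_c(y)}{d}+\frac1{4r}.
$$
By Claim~\ref{aside}$(c)$ these probabilities add up to at most $1/B+1/2$. With the remaining probability $y$ is put into none of the sets.

If $u\in S\setminus S^*$ has a star of color $c$ and $y\in Q_c$ is one of its leaves, give the edge $uy$ the \emph{weight} $4/(d\,p_c(y))$. Every weight is at most $16r/d$, and the weights at any $y\in Q_c$ add up to at most $1$. The total weight at $u$ is a sum of independent variables. It has mean $4$, and hence variance at most $64r/d$.

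Call a vertex \emph{faulty} if one of its stars has fewer than $3d'/4$ leaves in $R'$, or if it lies in $S\setminus S^*$ and has total weight less than $3$. Call an active cycle \emph{faulty} if one of its lists has fewer than $d'/2-4d'/m$ vertices in $R'$.

\begin{claim}\label{outcome}
The sets $R'$ and $Q_c$ can be chosen so that the number of faulty vertices is negligible, there are $O(r^2a/m)$ faulty cycles, and
\begin{equation}\label{delta}
\Delta:=|R'\cup S^*|-2\psi_{m/2}(R'\cup S^*)\le\frac{aD'}{\sqrt m}+O\left(\frac{aD'}m\right).
\end{equation}
\end{claim}

\proofstart By Chebyshev's inequality, a vertex is faulty with probability at most $16r/d'+64r/d$. The intersection of a list with $R'$ has expected size $d'/2-3d'/m$ and variance at most $d'$, so an active cycle is faulty with probability at most $2m\cdot m^2/d'$. By (\ref{sizes}) and Markov's inequality, with probability at least $1-2/m$ there are $O(r^2am)$ faulty vertices and $O(r^2am^4/d)$ faulty cycles. Both bounds are as small as required. Denote this event by $\mathcal E$.

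Let $I\subseteq R$ attain $\psi_m(R)$, and put $I'=((I\setminus N^*)\cap R')\cup S^*$. By Claim~\ref{aside}$(b)$ and C2,
$$
\mathbb E|I'|\ge\frac{|I|-|N^*|}B+|S^*|,\qquad
\mathbb E\,e(I')\le\frac{e(I)}{B^2}+\frac{D|S^*|}B+2BD|S^*|.
$$
Using Claim~\ref{aside}$(a)$ and $|R|/d=O(ra)$, we obtain
\begin{eqnarray*}
\mathbb E\,\psi_{m/2}(R'\cup S^*)&\ge&\frac{\psi_m(R)}B+\left(1-\frac{32}B-\frac1\lambda-\frac{2B^2}\lambda\right)|S^*|-O(ra)\\
&\ge&\frac{\psi_m(R)}B+\frac{|S^*|}2-O(ra).
\end{eqnarray*}
Since $\mathbb E|R'\cup S^*|=|R|/B+|S^*|$, the terms involving $S^*$ cancel, and C1 gives $\mathbb E\Delta\le aD'/\sqrt m+O(ra)$. By (\ref{psi}) the variable $\Delta+2\lambda aD'$ is nonnegative. Hence for some outcome in $\mathcal E$ it is at most $(\mathbb E\Delta+2\lambda aD')/(1-2/m)$, and this outcome satisfies (\ref{delta}). \proofend

Fix such a choice. The new reservoir will differ from $R'\cup S^*$ in a negligible number of vertices.

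\subsection{Constructing paths and their lists}

For a color $c$, let $A_c$ be the set of non-faulty vertices of $S\setminus S^*$ whose star has color $c$. Consider the bipartite graph formed by the weighted edges between $A_c$ and $Q_c$. Let $X\subseteq A_c$ be nonempty and let $Y\subseteq Q_c$ satisfy $|Y|\le2|X|$. The edges at $X$ have total weight at least $3|X|$, and those at $Y$ have total weight at most $2|X|$. So some vertex of $X$ sends weight at least $1$, and thus at least $d/(16r)$ edges, to $Q_c\setminus Y$. Applying Lemma~\ref{rot} in every color, we cover $\bigcup_cA_c$ by at most $16r|R|/d=O(r^2a)$ disjoint monochromatic paths.

Release the faulty vertices and the vertices of $R_0$, except for those which lie in $R'$ or on one of these paths. Let $T$ be the set of vertices of $R\setminus R'$ which are neither released nor on the paths. As long as possible, remove from $T$ a monochromatic path with $d$ vertices, each of which has a star in the color of the path. This produces at most $|R|/d=O(ra)$ further paths. Let $S'$ be what remains of $T$.

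\begin{claim}\label{sparse}
Every $U\subseteq S'$ satisfies $e(U)\le2D|U|=2BD'|U|$.
\end{claim}

\proofstart By (\ref{nostar}), at most $rd|U|$ edges inside $U$ have an endpoint with no star in the color of the edge. The other edges of color $c$ inside $U$ contain no path with $d$ vertices, so there are at most $d|U^{(c)}|$ of them. Now apply (\ref{local}). \proofend

Cut each of the paths constructed above into consecutive subpaths with $m^{10}$ vertices, the last one possibly shorter. By (\ref{sizes}), the number $k$ of resulting paths satisfies
$$
k=O(r^2a+aD/m^{10})=O(ram^2).
$$
Since $m^{10}$ is even, every vertex in an odd position on such a path is non-faulty and has a star in the color of the path.

We now go through these paths one at a time and supply them with windows and lists. At any moment, a vertex of $R'$ is \emph{full} if it lies in at least $m^7$ of the new lists, and a star is \emph{blocked} if more than $d'/4$ of its leaves are full. Divide the current path into consecutive blocks of $2m$ vertices and a shorter remainder. The first $2m-1$ vertices of each block form an $m$-window. Call this window \emph{clean} if none of its terminals has a blocked star in the color of the path.

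If there are fewer than two clean windows, release the whole path. Otherwise keep the subpath which starts with the first clean window and ends with the last one, and release the rest. Give each terminal of these two windows a list of $d'/2$ leaves of its star which lie in $R'$ and are not full. This is possible because the terminal is not faulty and its star is not blocked.

\begin{claim}\label{trim}
This procedure releases a negligible number of vertices.
\end{claim}

\proofstart At the end there are at most $2mkd/m^7=O(aD/m^4)$ full vertices. Every vertex is a leaf of at most $2mD$ stars, so the number of stars which are ever blocked is at most
$$
O\left(\frac{aD}{m^4}\right)\cdot\frac{2mD}{d'/4}=O\left(\frac{aD}{m^2}\right).
$$
A path with $j$ windows that are not clean loses at most $2m(j+2)$ vertices, and different such windows account for different blocked stars. The total loss is therefore $O(aD/m+mk)=O(aD/m)$. \proofend

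\subsection{Closing the paths and merging the cycles}

Declare the faulty active cycles finished, and intersect the lists of the other active cycles with $R'$. These cycles, together with the paths kept in the previous subsection, will be called \emph{pieces}. There are $O(ram^2)$ pieces, and each has two disjoint $m$-windows. Every list is a subset of $R'$ whose size is between $d'/2-4d'/m$ and $d$. Every vertex lies in at most $m^4+m^7+2m\le2m^7$ lists.

The \emph{port} of a path piece is its pair of endpoints; note that both are terminals. A \emph{port} of a cycle piece is any pair of terminals from the same window. To \emph{open} a cycle at a port, we release the vertices of the window strictly between the two terminals. What is left is a path between them which contains the other window.

Let $Z$ be the set of unused vertices of $R'$, so that initially $Z=R'$. With a port we associate the pair formed by the lists of its two terminals, each intersected with $Z$. Suppose that some $t\ge2$ distinct pieces of the same color have ports whose pairs form a ring. Open those of the pieces which are cycles, and join the resulting $t$ paths through the elements $z_1,\ldots,z_t$ of the ring. This gives one monochromatic cycle, which contains an intact window of each of the $t$ pieces. Keep two of these windows with their lists, forget the other windows and lists of the $t$ pieces, and regard the new cycle as a piece. The vertices $z_1,\ldots,z_t$ are called \emph{links}, and they are removed from $Z$.

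Repeat this operation as long as possible. An operation uses $t$ links and lowers the number of pieces by $t-1\ge t/2$. So altogether there are $O(ram^2)$ links, and $O(ram^3)$ vertices are released, which is negligible. From now on $Z$ denotes the final set of unused vertices.

Call a list \emph{damaged} if it contains more than $d'/m$ links. The number of damaged lists is at most
$$
O(ram^2)\cdot\frac{2m^7}{d'/m}=O(ra/m^2).
$$
Every other list has at least $d'/2-5d'/m\ge d'/3$ vertices in $Z$. Choose one port in each piece of color $c$ which has no damaged list. As no further operation is possible, Lemma~\ref{ring} shows that there are at most $9|Z^{(c)}|/d'$ such pieces. By (\ref{local}), the number of pieces with no damaged list is therefore at most
\begin{equation}\label{count}
9r|Z|/d'=O(r^2a).
\end{equation}
In particular only $O(r^2a)$ pieces are still paths. They contain $O(r^2am^{10})$ vertices, a negligible number, and we release all of them. We declare the cycles with a damaged list finished.

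The remaining cycles are few enough, but their lists may overlap too much for the next round. This is the reason for keeping many terminals in each window. Let $W$ be the set of vertices of $Z$ which lie in more than $(m/2)^4$ lists of the remaining cycles. By (\ref{count}),
$$
|W|\le O(r^2a)\cdot\frac{2md}{(m/2)^4}=O(r^2ad/m^3).
$$
Call a terminal \emph{crowded} if its list has at least $d'/m$ vertices in $W$. Two crowded terminals of the same window form a port. Applying Lemma~\ref{ring} in each color $c$, this time with ground set $W^{(c)}$, we see that at most
$$
\frac{3r|W|}{d'/m}=O(r^3a/m^2)=O(r^2a/m)
$$
cycles have such a port. Declare these cycles finished as well.

The cycles which are left are the new active cycles. Each of their windows has at most one crowded terminal. Hence either its first $m/2$ terminals or its last $m/2$ terminals are the terminals of an $(m/2)$-window with no crowded terminal, and we keep this smaller window. After deleting the links and the vertices of $W$, each of its lists still has at least $d'/2-6d'/m=\ell'$ elements, and we keep exactly $\ell'$ of them. Now no vertex lies in more than $(m/2)^4$ lists.

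Let the new reservoir consist of $Z$, $S^*$ and all released vertices, and let $S'$ take the place of $S$. Together with the active and the finished cycles, these two sets partition $V$. Condition C3 for $m/2$ follows from (\ref{count}) and the preceding paragraph, and C2 is Claim~\ref{sparse}. The new reservoir differs from $R'\cup S^*$ in $O(aD'/m)$ vertices, and adding or deleting a vertex changes $\psi_{m/2}$ by at most $1$. So by (\ref{delta}) the left hand side of C1 is at most
$$
\frac{aD'}{\sqrt m}+O\left(\frac{aD'}m\right)\le\frac{aD'}{\sqrt{m/2}},
$$
provided that $m_0$ is large enough. Finally, $O(r^2a/m)$ cycles were declared finished during the round. Lemma~\ref{round}, and with it Theorem~\ref{crit}, is proved. \proofend

\section{Corollaries and sharpness}\label{sec::cor}

\noindent\textbf{Proof of Theorem~\ref{main}}\quad Let $\alpha(G)\le\alpha$. By Tur\'an's theorem, every set $U$ of at least $4\alpha$ vertices satisfies
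$$
e(U)\ge\frac{|U|^2}{2\alpha}-\frac{|U|}2\ge\frac{|U|^2}{4\alpha}.
$$
Thus $G$ satisfies P$(4\alpha,4\alpha)$. Apply Theorem~\ref{crit}, and use each of the fewer than $4\alpha$ uncovered vertices as a cycle. \proofend

\noindent\textbf{Proof of Theorem~\ref{Ffree}}\quad Put $\chi=\chi(F)\ge2$. Applying the Erd\H{o}s--Stone theorem~\cite{ES} to the complement, we get $e(U)\ge\left(\frac1{2(\chi-1)}-o(1)\right)|U|^2$ as $|U|\to\infty$, where the error term depends only on $F$ and $|U|$. So the graph satisfies P$(2\chi,b(F))$ for a suitable $b(F)$, and Theorem~\ref{crit} applies. \proofend

The graph used in the next proof is a variant of a construction of Buci\'c, Kor\'andi and Sudakov~\cite{BKS}, which Di Braccio and Patel~\cite{DP} applied to graphs of large minimum degree. To verify property P we use the density-restoring partition known from communication complexity~\cite{GPW}.

\medskip

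\noindent\textbf{Proof of Theorem~\ref{sharp}}\quad Let $H$ be the graph on $\{1,\ldots,2r\}^r$ in which distinct $x$ and $y$ are adjacent if $x_i=y_i\le r$ for some $i$. Color the edge $xy$ with the least such $i$. Put $N=(2r)^r$ and $b_0=2^{-r/100}N$. We first show that $H$ satisfies P$(30000,b_0)$ when $r$ is large.

Let $|U|\ge b_0$ and put $\theta=1.1/(2r)$. We remove parts from $U$ as long as the remaining set $U'$ has size at least $|U|/2$. Choose a maximal set $J$ of coordinates, possibly empty, such that at least $\theta^{|J|}|U'|$ vectors of $U'$ have one and the same restriction to $J$. The vectors of $U'$ with this restriction form the next part, and the coordinates outside $J$ are \emph{free} in it. Comparing sizes gives $1.1^{|J|}\le N/|U'|\le2^{1+r/100}$, so $|J|\le r/10$. By the maximality of $J$, a uniformly random vector of the part takes prescribed values on any $j$ given free coordinates with probability at most $\theta^j$. In particular, each free coordinate has at most $r/3$ values of probability less than $1/(4r)$.

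Pick $x$ and $y$ independently and uniformly from two parts, which may be equal. Let $\xi$ count the coordinates $i$ which are free in both parts and satisfy $x_i=y_i\le r$. At least $4r/5$ coordinates are free in both parts, and each is counted with probability at least $(r/3)(4r)^{-2}$. Hence $\mathbb E\xi\ge1/60$, whereas $\mathbb E\xi^2\le r\theta+r^2\theta^2<1$. By the Cauchy--Schwarz inequality, $x$ and $y$ are equal or adjacent with probability at least $1/3600$. The parts cover at least half of $U$, and so
$$
e(U)\ge\frac{|U|^2}{28800}-\frac{|U|}2\ge\frac{|U|^2}{30000}.
$$

Now let $G$ be the disjoint union of $t=\lfloor a/120000\rfloor$ copies of $H$, and put $b=2tb_0$. For large $a$ and $r$ we have $b\ge a$. If $|U|\ge b$, then at least half of $U$ lies in copies which meet $U$ in at least $b_0$ vertices. By convexity $e(U)\ge(|U|/2)^2/(30000t)\ge|U|^2/a$, so $G$ satisfies P$(a,b)$.

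Consider at most $tr^2/200$ monochromatic cycles in $G$. Each of them, unless it is a single vertex, lies within one copy of $H$ in a set of the form $\{x:x_i=s\}$ with $s\le r$. Suppose that a given copy contains $k$ such cycles, and that they determine $k_i\le r$ distinct sets in direction $i$. Since $1-z\ge4^{-z}$ for $0\le z\le1/2$, the number of vertices of the copy outside these sets is
$$
N\prod_{i=1}^r\left(1-\frac{k_i}{2r}\right)\ge2^{-k/r}N.
$$
Summing over the copies and using convexity, we find that at least
$$
t\,2^{-r/200}N-tr^2/200\ge2tb_0=b
$$
vertices are uncovered when $r$ is large. As $t\ge a/240000$, the theorem follows. \proofend

\end{document}
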